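\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\Fb}{\overline{\mathbb F}_2}
\newcommand{\Qb}{\overline{\mathbb Q}_2}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Absolutely simple Jacobians over $\FF_2$ in every large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

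\begin{abstract}
Howe and Zhu asked whether a given field carries absolutely simple Jacobians of every dimension.
We prove that for every sufficiently large $g$ there is a hyperelliptic curve of genus $g$ over $\FF_2$ whose Jacobian is absolutely simple.
This answers their question for all fields of characteristic $2$, apart from finitely many dimensions which do not depend on the field.
The proof uses a presentation of the $2$-adic Tate module with one generator for each Galois orbit of finite branch points.
We choose the branch points and residues so that the unit roots of Frobenius are all conjugate over $\QQ_2$.
\end{abstract}

\maketitle

\section{Introduction}

Suppose $K$ is a field and $g$ is a positive integer.
An abelian variety over $K$ is \emph{absolutely simple} if it is simple over an algebraic closure of $K$.
Howe and Zhu \cite{HZ} proved that there is always an absolutely simple abelian variety of dimension $g$ over $K$, and they raised the same question for Jacobians.
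The question is hardest for a small finite field and a large genus.
The monodromy of a family of curves controls Frobenius when the field is large in terms of $g$, but it gives no existence statement when the field is fixed and $g$ grows.

In this paper, we answer the question for $K=\FF_2$ and all sufficiently large $g$.
We first construct hyperelliptic curves for which the unit root factor of the Weil polynomial is irreducible over $\QQ_2$.
We then deduce that their Jacobians are absolutely simple.
The curves have the following shape.

\begin{notation}\label{Nsetup}
Let $B\subset\Fb-\{1\}$ be a non-empty finite set which is stable under squaring, such that the degree over $\FF_2$ of each element is a power of $2$.
Let $n=\#B$ and $d\in\{3,7\}$.
For $\beta\in B$, let $a_\beta\in\Fb$ be non-zero, with $a_{\beta^2}=a_\beta^2$.
Let $C$ be the smooth projective curve over $\FF_2$ given by
\begin{equation}\label{Ecurve}
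y^2+y=f(x),\qquad f(x)=x^d+\sum_{\beta\in B}\frac{a_\beta}{x+\beta}.
\end{equation}
Let $J$ be its Jacobian and let $\chi\in\ZZ[z]$ be the characteristic polynomial of Frobenius on $J$.
Write $\chi=\chi_0\chi_{\rm loc}\chi_1$ with monic factors in $\ZZ_2[z]$, whose roots have $2$-adic valuation $0$, strictly between $0$ and $1$, and $1$, respectively.
Let $\tau\in\ZZ_2$ be the sum of the roots of $\chi_{\rm loc}$.
\end{notation}

The curve $C$ has genus $g=n+(d-1)/2$ and $2$-rank $n$.
Thus $\chi_0$ has degree $n$ and $\chi_{\rm loc}$ has degree $d-1$.

\begin{theorem}\label{Tunit}
Let $d\in\{3,7\}$ and let $n\equiv 0$ or $1\bmod 4$ be sufficiently large.
There are at least $2^{0.505n}$ functions $f$ as in Notation \ref{Nsetup} for which $\chi_0$ is irreducible over $\QQ_2$ and $\tau\equiv4\bmod 8$.
\end{theorem}

The congruence for $\tau$ prevents $\chi_{\rm loc}$ from contributing a factor over $\QQ$, and this leads to the main result.

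\begin{theorem}\label{Tmain}
There is a constant $g_0$ such that, for every $g\geq g_0$, there is a hyperelliptic curve of genus $g$ over $\FF_2$ whose Jacobian is absolutely simple.
There are at least $2^{g/2}$ such curves up to isomorphism.
In particular, every field of characteristic $2$ has an absolutely simple Jacobian of every dimension $g\geq g_0$.
\end{theorem}

We have not computed $g_0$.
The theorem makes no claim about smaller genera or about odd characteristic.

Two features of the proof deserve comment.
First, each Galois orbit in $B$ ordinarily contributes its own factor to $\chi_0$, and the number of orbits is at least the number of non-zero binary digits of $n$.
We merge these factors by making the polar part of $f$ along the large orbits invariant under $x\mapsto x+1$.
This forces a block of the matrix of Frobenius to vanish modulo $4$, and the large and small orbits can then be linked in a single cycle.
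The matrix is a refinement of the classical R\'edei matrix; see \cite{HL} for the R\'edei--Reichardt formula for Artin--Schreier extensions.

Second, the linking conditions are linear in the residues, but over $\FF_2$ there is little room to impose them.
A large orbit of size $N$ offers only $N/2$ bits.
Section \ref{Sseq} shows that, for every large $n$, the sizes of the small orbits can be arranged so that about $0.49N$ bits suffice.

Howe and Zhu settled the cases $g=2$ and $g=3$ over all finite fields.
For fixed $g$, Chavdarov \cite{Chav} and Chai and Oort \cite{CO} found absolutely simple Jacobians over large finite fields of any given characteristic, and Kowalski \cite{Kow} gave quantitative versions of Chavdarov's results.
In these works the size of the field depends on $g$.
A finite extension of the field is also allowed in the recent construction of Jacobians with a prescribed factor and an absolutely simple complement in \cite{Qiu}.

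Section \ref{Snot} recalls the facts that we use.
Section \ref{Sfrob} contains two congruences for Frobenius and a criterion for absolute simplicity.
The combinatorial part of the construction is in Section \ref{Sseq}.
Theorems \ref{Tunit} and \ref{Tmain} are proved in Section \ref{Sunit}.

\section{Notation}\label{Snot}

We write $\Tr_m$ for the trace from $\FF_{2^m}$ to $\FF_2$, and $\ord_2$ for the valuation on $\Qb$ with $\ord_2(2)=1$.
Asymptotic notation refers to $n\to\infty$, and implied constants are absolute.

\subsection{Artin--Schreier curves}\label{SAS}

Suppose $u\in\FF_2(x)$ has $s\geq1$ geometric poles, of odd orders $d_1,\dots,d_s$.
The curve $y^2+y=u$ has genus $g_u=-1+\sum(d_i+1)/2$.
Its $2$-rank is $s-1$ by the Deuring--Shafarevich formula \cite{Crew}.
In particular, it is ordinary if all poles are simple.
The Weil bound gives
\begin{equation}\label{Eweil}
\Big|\sum_x(-1)^{\Tr_m u(x)}\Big|\leq 2g_u2^{m/2},
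\end{equation}
where $x$ runs over the points of $\mathbb P^1(\FF_{2^m})$ which are not poles.

\subsection{The Tate module}\label{State}

Let $T=\varprojlim J[2^m](\Fb)$ and let $\Phi$ denote Frobenius.
Then $T$ is a free $\ZZ_2$-module of rank $n$ with $T/2T=J[2](\Fb)$, and $\Phi$ has characteristic polynomial $\chi_0$ on $T$.
The roots of $\chi$ have complex absolute value $\sqrt2$.
So the set of roots of any rational factor of $\chi$ is stable under $\pi\mapsto 2/\pi$.

For $\beta\in B\cup\{\infty\}$, let $P_\beta$ be the point of $C$ above $\beta$.
Embed $C$ in $J$ using the base point $P_\infty$.
The image of $P_\beta$ is a point $D_\beta\in J[2](\Fb)$, and $\Phi D_\beta=D_{\beta^2}$.
The hyperelliptic involution is the restriction of $-1$.
Over $\Fb$, every connected \'etale double cover of $C$ is the pullback of an \'etale isogeny $J'\to J$ of degree $2$ \cite[Proposition 9.1]{Milne}.

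\subsection{The slopes of $\chi_{\rm loc}$}\label{Sslopes}

If $d=3$, then $\chi_{\rm loc}=z^2-\tau z+2$.
Suppose $d=7$.
Elkin and Pries \cite[Theorem 1.3 and Section 5.2]{EP} showed that, over $\Fb$, the group scheme $J[2]$ is the sum of an ordinary part and one piece for each pole, depending only on its order.
A simple pole contributes the zero piece.
A pole of order $7$ contributes the Dieudonn\'e module $\mathbb E/\mathbb E(F^2+V)\oplus\mathbb E/\mathbb E(V^2+F)$, where $\mathbb E$ is the Dieudonn\'e ring modulo $2$.
This is the $2$-torsion of the minimal $2$-divisible group with slopes $1/3$ and $2/3$.
By Oort's theorem \cite{Oort}, a minimal $p$-divisible group over an algebraically closed field is determined by its $p$-torsion.
Therefore $\chi_{\rm loc}$ is a product of two irreducible cubics over $\QQ_2$, whose roots have valuations $1/3$ and $2/3$.

\section{Results about Frobenius modulo $4$ and modulo $8$}\label{Sfrob}

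In this section, $C$ is any curve as in Notation \ref{Nsetup}.

\subsection{The \'etale part}

For $\Gamma\subset B$, let $f_\Gamma=\sum_{\gamma\in\Gamma}a_\gamma/(x+\gamma)$.

\begin{lemma}\label{Lredei}
\begin{enumerate}
\item[(i)] The points $D_\beta$ for $\beta\in B$ form a basis of $T/2T$.
\item[(ii)] Suppose $\beta\in B\cap\FF_{2^m}$ and $t\in T$ reduces to $D_\beta$. Write
$$\tfrac12(\Phi^m-1)t\equiv\sum_{\gamma\in B}\lambda_\gamma D_\gamma \bmod 2T.$$
If $\Gamma\subset B$ is stable under $\Phi^m$, then
$$\sum_{\gamma\in\Gamma}\lambda_\gamma=
\begin{cases}
\Tr_m\big(f_\Gamma(\beta)\big)&\text{if }\beta\notin\Gamma,\\
\Tr_m\big((f+f_\Gamma)(\beta)\big)&\text{if }\beta\in\Gamma.
\end{cases}$$
\end{enumerate}
\end{lemma}

\begin{proof}
For non-empty $\Gamma$, let $C_\Gamma\to C$ be the cover $v^2+v=f_\Gamma$.
It is also given by $(v+y)^2+(v+y)=f+f_\Gamma$.
At each point one of the two right-hand sides is regular, so the cover is \'etale.
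It is geometrically connected, since both $f_\Gamma$ and $f+f_\Gamma$ have a pole of odd order on $\mathbb P^1$.
Thus $C_\Gamma$ is the pullback of an isogeny $J_\Gamma\to J$, where we take the point $v=0$ above $P_\infty$ as origin.
The Tate module $T_\Gamma$ of $J_\Gamma$ has index $2$ in $T$.

The map $(y,v)\mapsto(y+1,v)$ lifts the hyperelliptic involution and fixes the origin.
Hence it is the restriction of $-1$ on $J_\Gamma$.
It fixes $v$ and changes $v+y$, so it fixes the points above $P_\beta$ if and only if $\beta\notin\Gamma$.
Now $T_\Gamma/2T$ is the image of $J_\Gamma[2](\Fb)$.
Therefore $D_\beta\in T_\Gamma/2T$ if and only if $\beta\notin\Gamma$.
Taking $\Gamma$ to be a singleton shows that the $D_\beta$ are independent, which proves (i).
It follows that $T_\Gamma$ is the kernel of the sum of the coordinates indexed by $\Gamma$.

In (ii), the pointed cover $C_\Gamma$ is defined over $\FF_{2^m}$.
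Since pointed covers have no automorphisms, so are $J_\Gamma$ and the map $C_\Gamma\to J_\Gamma$.
The class of $t/2$ in $T[1/2]/T_\Gamma$ is a point of $J_\Gamma$ above $D_\beta$.
It is fixed by $\Phi^m$ if and only if $\sum_{\gamma\in\Gamma}\lambda_\gamma=0$.
The equations for $C_\Gamma$ show that the points above $P_\beta$ are fixed by $\Phi^m$ if and only if the stated trace is zero.
\end{proof}

The orbits in $B$ have $2$-power size.
By part (i), $\Phi-1$ is nilpotent on $T/2T$, so every root of $\chi_0$ is congruent to $1$ modulo the maximal ideal.

\subsection{The local part}

For $\beta\in\Fb$, let $\kappa_3(\beta)=1$ and $\kappa_7(\beta)=1+\beta+\beta^2+\beta^{3/2}$.

\begin{proposition}\label{Ptrace}
The sum $\sum_{\beta\in B}a_\beta\kappa_d(\beta)$ lies in $\FF_2$, and
$$\tau\equiv4\sum_{\beta\in B}a_\beta\kappa_d(\beta)\bmod 8.$$
\end{proposition}

\begin{proof}
The sum is fixed by squaring, so it lies in $\FF_2$.
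For a $2$-adic sequence $(s_m)$ indexed by the odd positive integers, define
$$\cL[s_m]=s_1-\lim_{j\to\infty}s_{j!+1}-2\lim_{j\to\infty}s_{j!-1}$$
when the limits exist.
Then $\cL[\pi^m]=\pi$ if $\ord_2\pi>0$, and $\cL[\pi^m]=-2/\pi$ if $\ord_2\pi=0$.
Hence $\cL$ sends the power sums of the Frobenius eigenvalues of a curve over $\FF_2$ to the sum of those eigenvalues whose valuation lies strictly between $0$ and $1$.

Let $\nu=1$ if $0\in B$ and $\nu=0$ otherwise.
For odd $m$ we have $B\cap\FF_{2^m}\subset\{0\}$. Put
$$s_m(u)=-\sum_{x\in\FF_{2^m}-B}(-1)^{\Tr_m u(x)}.$$
Then $\cL[s_m(f)]=\tau$ and $\cL[s_m(0)]=\cL[\nu-2^m]=-2\nu-2$.
The curve $y^2+y=x^d$ has $2$-rank $0$ and trace of Frobenius $0$, so $\cL[s_m(x^d)]=\cL[\nu]=-2\nu$.
The curve $y^2+y=f_B$ is ordinary and $f_B(\infty)=0$, so $\cL[s_m(f_B)]=\cL[1]=-2$.

Let $I_m$ be the number of $x\in\FF_{2^m}^\times$ with $\Tr_m x^d=\Tr_m f_B(x)=1$. Then
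$$s_m(f)=s_m(x^d)+s_m(f_B)-s_m(0)-4I_m.$$
It follows that $\tau=-4\cL[I_m]$.
Thus $\tau\equiv4(I_1+I_m)\bmod8$, where $m=j!+1$ and $j$ is large.

Fix such an $m$ and let $q=2^m$.
The sum $\sum_{x\in\FF_q^\times}\Tr_m(x^d)f_B(x)$ lies in $\FF_2$ and has trace $I_m\bmod2$.
Since $m$ is odd, it equals $I_m\bmod 2$.
Let $e_i\in[1,q-1]$ be congruent to $2^id$ modulo $q-1$, so that $\Tr_m(x^d)=\sum_{i=0}^{m-1}x^{e_i}$.
The pole $\beta=0$, if present, contributes nothing, because no $e_i$ equals $1$.
For the other poles, partial fractions give
$$\sum_{x\in\FF_q^\times}\frac{x^{e_i}}{x+\beta}=\frac{\beta^{e_i}}{\beta^q+\beta}=\frac{\beta^{e_i}}{\beta^2+\beta}.$$
Since $m-1$ is an even multiple of the degree of $\beta$, we have $\sum_{i=0}^{m-2}\beta^{2^id}=0$ and $\beta^{2^{m-1}}=\beta$.

For $d=3$, the only exponent different from $2^id$ is $e_{m-1}=2^{m-1}+1$.
Hence $\sum_i\beta^{e_i}=\beta^2$.
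For $d=7$, the exceptional exponents are $e_{m-2}=2^{m-1}+2^{m-2}+1$ and $e_{m-1}=2^{m-1}+3$.
Hence $\sum_i\beta^{e_i}=\beta^{7/2}+\beta^{5/2}+\beta^4$.
Finally, $I_1\equiv f_B(1)=\sum a_\beta/(1+\beta)$.
In both cases, and also for $\beta=0$, the total coefficient of $a_\beta$ in $I_1+I_m$ is $\kappa_d(\beta)$.
\end{proof}

\subsection{Application: absolute simplicity}

\begin{proposition}\label{Pcriterion}
If $\chi_0$ is irreducible over $\QQ_2$ and $\tau\equiv4\bmod8$, then $J$ is absolutely simple.
\end{proposition}

\begin{proof}
Suppose first that $\chi$ is reducible over $\QQ$.
The irreducible factor which is divisible by $\chi_0$ is also divisible by $\chi_1$.
The complementary factor divides $\chi_{\rm loc}$, has no rational root, and has roots stable under $\pi\mapsto2/\pi$.
By Section \ref{Sslopes}, it equals $\chi_{\rm loc}$.
So $\tau$ is an integer with $|\tau|\leq(d-1)\sqrt2$.
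This is impossible for $d=3$.

For $d=7$, it gives $\tau=\pm4$.
Write $\chi_{\rm loc}(z)=z^3Q(z+2/z)$.
The cubic $Q\in\ZZ[z]$ has all its roots in $[-2\sqrt2,2\sqrt2]$.
It is Eisenstein at $2$, because its roots have valuation $1/3$.
After changing the signs of the roots if necessary,
$$Q=z^3-4z^2+bz+c,\qquad b\equiv0\bmod2,\quad c\equiv2\bmod4.$$
The roots of $Q'$ are real and at most $2\sqrt2$, so $b\in\{0,2,4\}$.
Also $Q(2\sqrt2)\geq0$, and $Q\leq0$ at its local minimum.
For $b=0,2,4$, these inequalities give
$$9.3<c<9.5,\qquad 3.7<c<4.5,\qquad -1.95<c\leq0,$$
respectively.
None allows $c\equiv2\bmod4$.
Thus $\chi$ is irreducible.

Next suppose that the ratio of two distinct roots of $\chi$ is a root of unity of order $s$.
By Galois conjugation, for every root $\pi$ there is a root $\pi'\neq\pi$ such that $\pi'/\pi$ has order $s$.
Taking $\pi$ to be a root of $\chi_0$ shows that $\pi'/\pi$ reduces to $1$, so $s$ is a power of $2$.

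If $d=3$, take $\pi$ to be a root of $\chi_{\rm loc}$.
Then $\pi'=2/\pi$, so $\pi^2/2$ is a root of unity.
This is false for the roots of $\chi_0$, which are conjugate to $\pi$.
If $d=7$, take $\pi$ of valuation $1/3$.
Then $\pi$ and $\pi'$ are distinct roots of an Eisenstein cubic over $\QQ_2$.
Their ratio reduces to a primitive cube root of unity, which is again a contradiction.

So for every $m$ the $m$-th powers of the roots of $\chi$ are distinct and conjugate over $\QQ$.
The characteristic polynomial of $\Phi^m$ is therefore irreducible, and $J$ is simple over $\FF_{2^m}$.
\end{proof}

\begin{example}
The curve $y^2+y=x^7+1/x$ has genus $4$ and $n=1$.
Its Jacobian is absolutely simple by Propositions \ref{Ptrace} and \ref{Pcriterion}.
Counting points shows that the numbers $\pi+2/\pi$ are the roots of $z^4+z^3-6z^2-4z+6$.
The unit root of this polynomial is $3\bmod8$, so $\tau\equiv-1-3\bmod 8$, as predicted.
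\end{example}

\section{Results on cyclic sequences of powers of $2$}\label{Sseq}

The set $B$ will consist of $k$ large orbits of size $N$ and $k$ small orbits of sizes $n_0,\dots,n_{k-1}$.
The partial sums of the $n_i$ must stay close to a linear function.
The following statement, which involves no geometry, provides suitable sizes.

\begin{proposition}\label{Pseq}
Let $n\equiv0$ or $1\bmod4$ be sufficiently large.
One can write $n=kN+r$, where $N$ is a power of $2$ and
$$\sqrt n\log n\leq N\leq\sqrt n(\log n)^{O(1)},\qquad 0.55N<r\leq1.1N,$$
so that the following holds.
Let $\mu=r/k$ and $\eps=\gcd(k,n)/k$, and let $M$ be the power of $2$ with $M\leq\mu<2M$.
Then $\eps\leq1/4$, and there are $h_i\in\eps\ZZ$, indexed by $i\in\ZZ/k$, such that:
\begin{enumerate}
\item[(i)] $0\leq h_i\leq\mu-2\eps$;
\item[(ii)] each $n_i:=\mu+h_{i+1}-h_i$ belongs to $\{1,4,8,16,\dots,2M\}$, and no value less than $M/2$ occurs twice;
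\item[(iii)] $\sum_i h_i\leq0.49N$.
\end{enumerate}
\end{proposition}

Note that $\sum n_i=r$ and that $\mu$ has exact denominator $1/\eps$.
Also $M\asymp N^2/n$, so
\begin{equation}\label{Esizes}
(\log n)^2\ll M\leq(\log n)^{O(1)},\qquad k=n^{1/2+o(1)},\qquad k=o(N).
\end{equation}

\subsection{The choice of $N$}

Call a power $N$ of $2$ \emph{admissible} if $n=kN+r$ with $0.55N<r\leq1.1N$.
Among any four consecutive powers $N_0,\dots,8N_0$, one is admissible.
To see this, let $r_0$ be the remainder of $n$ modulo $8N_0$.
If $r_0\leq0.8N_0$, take $N=8N_0$ and $r=r_0+N$.
Otherwise $r_0$ lies in one of the four intervals $(0.55N,1.1N]$.

\begin{notation}\label{Ndelta}
For admissible $N$, define $\mu$, $\eps$ and $M$ as above.
Let $m=M$ if $\mu\geq9M/8$, and $m=M/2$ otherwise.
Let $w$ be the least positive integer such that $|w\mu-mu|\leq1/4$ for some integer $u$.
Then $\gcd(u,w)=1$, and $w\leq4m$ by Dirichlet's theorem.
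Define $\Delta$ and $\delta$ by
$$\mu=\frac{mu}{w}+\frac{\Delta}{k},\qquad \delta=\frac{w|\Delta|}{k}\leq\frac14.$$
Call $N$ \emph{good} if $\Delta\geq0.54M$ or $\Delta\leq-M^2$.
\end{notation}

\begin{lemma}\label{Lgood}
For large $n$, there is a good $N$ with $\sqrt n\log n\leq N\leq\sqrt n(\log n)^{O(1)}$.
\end{lemma}

\begin{proof}
Let $\ell=\log n$.
Choose admissible $N_1\in[\ell\sqrt n,16\ell\sqrt n]$ and $N_2=\lambda N_1$ with $4\leq\lambda\leq32$.
We may assume that neither is good.
Using subscripts for the associated quantities, we have
$$r_i=k_i\mu_i^*+\Delta_i\qquad(i=1,2),$$
where $\mu_i^*=m_iu_i/w_i$ and $\Delta_i$ are rational numbers of height $\ell^{O(1)}$.
The integer $\eta=k_1-\lambda k_2=(r_2-r_1)/N_1$ is positive and bounded, and
$$\eta N_1=k_2(\mu_2^*-\lambda\mu_1^*)-\eta\mu_1^*+\Delta_2-\Delta_1.$$
The coefficient of $k_2$ is non-zero, since $N_1\geq\sqrt n$.
Solve for $k_2$ and substitute into $n=k_2(\lambda N_1+\mu_2^*)+\Delta_2$.
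This gives
$$n=c_2N_1^2+c_1N_1+c_0,$$
where the $c_i$ are rational numbers of height $\ell^{O(1)}$ and $c_2\neq0$.

Now choose admissible $N=\Lambda N_1$ with $\Lambda\asymp\ell^A$, where the constant $A$ is large enough that $c_0,c_1=o(\Lambda)$.
Write $n=kN+r$ and put $\kappa=k-c_2N_1/\Lambda$.
Then $r=(c_1-\kappa\Lambda)N_1+c_0$, so $\kappa=-r/N+o(1)$.
Since $N_1=\Lambda(k-\kappa)/c_2$, we find
$$r=k\mu^*+\Delta^*,\qquad \mu^*=\frac{\Lambda(c_1-\kappa\Lambda)}{c_2},\qquad\Delta^*=c_0-\kappa\mu^*.$$
Here $\mu^*$ has height $\ell^{O(1)}$ and $\mu=\mu^*+o(1)$.
As $\mu\asymp\Lambda^2\ell^2$, we have
$$\Delta^*=(r/N+o(1))\mu\geq0.54M.$$
If $mu/w=\mu^*$, then $\Delta=\Delta^*$.
Otherwise $|mu/w-\mu^*|\geq\ell^{-O(1)}$, and $|\Delta|\geq k\ell^{-O(1)}\geq M^2$.
In both cases $N$ is good.
\end{proof}

For the rest of this section, fix such an $N$.
Since $\delta$ is a non-zero multiple of $\eps$, we have $\eps\leq\delta\leq1/4$.

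\subsection{Placing the smallest terms}

Write the remainder of $r$ modulo $m$ as a sum $q_1+\dots+q_t$ of powers of $2$, with $q_1<\dots<q_t$.
Then $0\leq t\leq\log_2M$.
No $q_a$ equals $2$, since $r\equiv n\equiv0$ or $1\bmod4$.

We will choose \emph{marked} indices $0=j_1<\dots<j_t<k$, at which $n_{j_a}=q_a$.
Given these, define $\xi_j\in[0,m)$ for $0\leq j\leq k$ by
$$\xi_j\equiv\mu-2\eps-j\mu+\sum_{j_a<j}q_a\bmod m.$$
Then $\xi_j\in\eps\ZZ$ and $\xi_k=\xi_0$.
Call $j$ \emph{ready} if
$$\xi_j\equiv\mu-y_j\bmod m\quad\text{with}\quad \eps<y_j\leq\delta+\eps.$$
In that case $2\eps\leq y_j\leq1/2$.
The index $0$ is ready.

\begin{lemma}\label{Lmark}
The marked indices can be chosen so that all are ready and cyclically consecutive ones are more than $3+M/(2M-\mu)$ apart.
\end{lemma}

\begin{proof}
Between marked indices, advancing $j$ by $w$ changes $\xi_j$ by $-w\Delta/k=\pm\delta$ modulo $m$.
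If $2M-\mu>1/4$, the required gap is at most $4M+3$.
Otherwise $w=1$ and $\Delta=-k(2M-\mu)$ is negative.
Then $\Delta\leq-M^2$, and the required gap is at most $k/M+3$.

Suppose $|\Delta|\geq M^2$.
From any index, a ready one is reached within $w(m/\delta+1)\leq2k/M$ steps.
Let $j_{a+1}$ be the first ready index which is at least $j_a+2k/M$.
Then $j_t=o(k)$, and the gaps are large enough by \eqref{Esizes}.

Suppose $0.54M\leq\Delta<M^2$.
For $a<t$, let $\sigma=q_1+\dots+q_a$, so that $\sigma\leq M/2-1$.
Let $j_{a+1}=sw$, where $s$ is the integer with $\sigma-\eps<s\delta\leq\sigma+\delta-\eps$.
This index is ready, and $|j_{a+1}\Delta/k-\sigma|\leq1/4$.
Hence successive marked indices are at least $k/(2M^2)$ apart, and $j_t\leq0.93k$.
\end{proof}

\begin{lemma}\label{Laverage}
One has $\sum_{j=1}^k\xi_j\leq km/2+O(k\log M)$.
\end{lemma}

\begin{proof}
Let $\psi$ be the function of period $m$ with $\psi(y)=y-m/2$ on $[0,m)$.
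The marked indices cut $\{1,\dots,k\}$ into $O(\log M)$ intervals, each ending at a ready index.
Reading an interval of length $l$ backwards, its contribution to $\sum(\xi_j-m/2)$ is $\sum_{i=1}^l\psi(i\mu-y)$ for some $y\in[0,1/2]$.

Let $\pm$ be the sign of $\Delta$ and let $Y=\delta\lfloor l/w\rfloor$.
Discard fewer than $w$ terms so that all residue classes modulo $w$ are equally represented.
The terms in the class of $b$, for $1\leq b\leq w$, form a Riemann sum with step $\delta$ starting within $1$ of $bmu/w$.
Their sum is
$$\frac1\delta\int_0^Y\psi(bmu/w\pm s)\,ds+O(Y+m/\delta).$$
Here the error accounts for the variation $O(Y+m)$ of $\psi$ and the shift of the starting point.
Since $\gcd(u,w)=1$, we have $\sum_b\psi(bmu/w+s)=\psi(ws)$.
So the contribution of the interval is
$$\frac1\delta\int_0^Y\psi(\pm ws)\,ds+O\Big(l+\frac{km}{|\Delta|}\Big).$$
The error is $O(k)$.
If $\Delta>0$, the integral is at most $0$.
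If $\Delta<0$, the first term is at most $m^2/(w\delta)\leq km^2/|\Delta|\leq k$.
\end{proof}

\subsection{The sequence}

\begin{proof}[Proof of Proposition \ref{Pseq}]
Start with $h_j=\xi_j$, and replace $h_j$ by $\mu-y_j$ at each marked index.
If $j=j_a$, then $\xi_{j+1}=q_a-y_j$, so $n_j=q_a$.
If $j$ is unmarked, then $\mu+\xi_{j+1}-\xi_j$ is a multiple of $m$ at distance less than $m$ from $\mu$.
We make one further change, depending on $m$.

\emph{Case $m=M$.}
The multiples just mentioned are $M$ and $2M$.
For marked $j$, set
$$h_{j-s}=h_j-s(2M-\mu)$$
for $s=1,2,\dots$, stopping at the first value less than $M$.
That value is non-negative and congruent to $\xi_{j-s}$ modulo $M$, so it equals $\xi_{j-s}$.
By Lemma \ref{Lmark}, this process stops before it reaches the successor of the preceding marked index.
The terms $n_{j-s}$ involved all equal $2M$.
At most $O(k/M)$ values are raised for each marked index, each by $M$.
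By Lemma \ref{Laverage},
$$\sum h_j\leq(1/2+o(1))kM\leq(4/9+o(1))r.$$

\emph{Case $m=M/2$.}
Let $\theta=\mu-M$, so that $0\leq\theta<m/4$.
The multiples are now $2m$ and $3m$.
Call $j$ \emph{long} if $j-1$ and $j$ are unmarked and $\mu+\xi_j-\xi_{j-1}=3m$.
Then $\xi_{j-1}<\theta$ and $\xi_j\geq m-\theta$.
In particular, no two long indices are adjacent, and $\mu+\xi_{j+1}-\xi_j=2m$.

For marked $j$ we have $y_j\leq2\theta$.
This is clear if $\theta>1/4$; otherwise $w=1$ and $\delta=\theta$.
It follows that $\xi_{j-1}=2\theta-y_j<m-\theta$.
Thus $j-1$ is not long, and $n_{j-1}=2M$.

Add $m$ to $h_j$ at each long index.
This changes $(n_{j-1},n_j)$ from $(3m,2m)$ to $(2M,M/2)$.
In the sum $\sum(n_j-M)=k\theta$, the pair $(n_{j-1},n_j)$ contributes $m$ if $j$ is long and $q_a$ if $j=j_a$.
All other terms contribute $0$.
So the total added at long indices is at most $k\theta$, and
$$\sum h_j\leq km/2+k\theta+O(k\log M)\leq(3/8+o(1))r.$$

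In both cases (ii) holds, and (iii) follows from $r\leq1.1N$ and $1.1\cdot4/9<0.49$.
Each $h_j$ is non-negative, and it is either less than $M$ or at most the value at a marked index.
Since $\delta\neq0$, we have $\mu\geq M+\eps$, and (i) follows.
\end{proof}

\section{Results on the unit roots}\label{Sunit}

Fix $d$, a large $n\equiv0$ or $1\bmod4$, and the data of Proposition \ref{Pseq}.
Rotate the indices so that $h_0$ is maximal, and let them run from $0$ to $k-1$.
Put
$$L=N/2,\qquad c=\gcd(k,n),\qquad e=n/c,\qquad p_i=\lceil h_{i+1}+2\eps\rceil.$$
Proposition \ref{Pseq} gives
\begin{equation}\label{Ebudget}
1\leq p_i\leq n_i,\qquad \sum_i p_i\leq0.49N+2k.
\end{equation}

\subsection{The poles}\label{Spoles}

For each $i$, choose $\zeta_i$ of degree $n_i$ over $\FF_2$ with $\Tr_{n_i}\zeta_i=0$, so that no two are conjugate.
For $n_i=1$, take $\zeta_i=0$.
For a power $s\geq4$ of $2$, there are $(2^{s-1}-2^{s/2})/s$ available conjugacy classes of degree $s$.
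This is at least $1$, and it is at least $k$ when $s\geq M/2$, by \eqref{Esizes}.
So the choice is possible.

Let $\beta_i\in\FF_{2^{n_i}}$ satisfy $\beta_i^2+\beta_i=\zeta_i$, with $\beta_i=0$ if $n_i=1$.
Choose non-zero $b_i\in\FF_{2^{n_i}}$ such that
\begin{equation}\label{Esmall}
\sum_i\Tr_{n_i}\big(b_i\kappa_d(\beta_i)\big)=1.
\end{equation}
This can be arranged by varying a single $b_i$ with $n_i>4$, because then $\kappa_d(\beta_i)\neq0$.
Let
$$F_i(z)=\sum_{s=0}^{n_i-1}\frac{b_i^{2^s}}{z+\zeta_i^{2^s}}\in\FF_2(z).$$

For $\alpha\in\FF_{2^L}$ of degree $L$ and $a\in\FF_{2^L}$, define
$$W_i(\alpha,a)=\sum_{s=0}^{n_i-1}\Tr_L\Big(\frac{a}{\alpha+\zeta_i^{2^{-s}}}\Big)(1+X)^s\in\FF_2[X].$$

\begin{lemma}\label{Lalpha}
For each $j$, there are at least $2^{L-k-4}$ elements $\alpha\in\FF_{2^L}$ of degree $L$ such that:
\begin{enumerate}
\item[(i)] $\Tr_L\alpha=1$ and $\Tr_L\alpha^3=0$;
\item[(ii)] $\Tr_LF_j(\alpha)=1$, and $\Tr_LF_i(\alpha)=0$ for $i\neq j$;
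\item[(iii)] the following $\FF_2$-linear map is surjective:
$$\FF_{2^L}\to\FF_2\oplus\bigoplus_i\FF_2[X]/(X^{p_i}),\qquad
a\mapsto\Big(\Tr_L\big(a\sqrt{\alpha+1}\big),\ \big(W_i(\alpha,a)\big)_i\Big).$$
\end{enumerate}
\end{lemma}

\begin{proof}
A non-zero $\FF_2$-linear combination of $z,z^3,F_0,\dots,F_{k-1}$ is non-constant and has only poles of odd order.
By \eqref{Eweil}, the number of solutions of (i) and (ii) is
$$2^{L-k-2}+O(r2^{L/2})\geq2^{L-k-3}.$$
They have degree $L$, since $\Tr_L$ vanishes on all proper subfields.

Suppose a non-zero linear functional on the target of the map in (iii) vanishes on its image.
The powers $(1+X)^s$ with $s<n_i$ span $\FF_2[X]/(X^{p_i})$, and the trace pairing is non-degenerate.
So the functional determines a relation
$$\lambda\sqrt{\alpha+1}+\sum_{i,s}\frac{\lambda_{i,s}}{\alpha+\zeta_i^{2^{-s}}}=0,$$
with coefficients in $\FF_2$ which are not all zero and do not depend on $\alpha$.
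The $r$ conjugates of the $\zeta_i$ are distinct.
After squaring, we see that the relation has at most $2r+1$ solutions.
Thus (iii) fails for at most $(2r+1)2^{1+\sum p_i}$ elements.
By \eqref{Ebudget} and \eqref{Esizes}, this is less than $2^{L-k-4}$.
\end{proof}

For each $j$, choose such an element $\alpha_j$ and let $\gamma_j^2+\gamma_j=\alpha_j$.
By (i),
\begin{equation}\label{Einert}
\gamma_j^{2^L}=\gamma_j+1,
\end{equation}
so $\gamma_j$ has degree $N$.
By (ii), no two of the $\alpha_j$ are conjugate.
Let $B$ be the set of conjugates of all the $\beta_i$ and $\gamma_j$.
Then $\#B=r+kN=n$.
We give $\beta_i$ the residue $b_i$.
The residue at $\gamma_j$ will be an element $a_j$ of the subfield $\FF_{2^L}$.

\subsection{The residues}

Define a $k\times k$ matrix $\overline U$ over $\FF_2[X]$ by
$$\overline U_{ij}=\sum_{s=0}^{n_j-1}\Tr_L\Big(\frac{b_j^{2^s}}{\alpha_i+\zeta_j^{2^s}}\Big)(1+X)^s.$$
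It does not involve the $a_j$.
By Lemma \ref{Lalpha}(ii), it is the identity modulo $X$, so it is invertible over $\FF_2[[X]]$.

Choose $\rho(z)=z^c+\sum_{l<c}\rho_lz^l$ with $\rho_l\in\{0,1\}$ and $\rho_0=1$ which is irreducible modulo $2$.
We have $h_0-h_j\equiv j\mu\bmod\ZZ$, and $\mu$ has denominator $k/c=1/\eps$.
So $h_0-h_j$ is a non-negative integer when $k/c$ divides $j$.
Also there is an index $j_*$, not divisible by $k/c$, for which $h_0-h_{j_*}+\eps$ is a positive integer.
Let $R$ be the $k\times k$ matrix over $\ZZ[X]$ with entries
\begin{align*}
R_{i,i+1}&=1&&(0\leq i\leq k-2),\\
R_{k-1,\,lk/c}&=-\rho_lX^{h_0-h_{lk/c}}&&(0\leq l<c),\\
R_{k-1,\,j_*}&=-X^{h_0-h_{j_*}+\eps},
\end{align*}
and all other entries zero.

By Lemma \ref{Lalpha}(iii), we can choose $a_j\in\FF_{2^L}$ so that
\begin{equation}\label{Eresidue}
\Tr_L\big(a_j\sqrt{\alpha_j+1}\big)=0,\qquad
W_i(\alpha_j,a_j)\equiv(R\,\overline U^{-1})_{ij}\bmod(2,X^{p_i})\quad\text{for all }i.
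\end{equation}
Every column of $R$ is non-zero modulo $(2,X)$, so $a_j\neq0$.
We have now defined a curve $C$ as in Notation \ref{Nsetup}.

\begin{lemma}\label{Ltau}
This curve satisfies $\tau\equiv4\bmod8$.
\end{lemma}

\begin{proof}
By \eqref{Einert}, the orbit of $\gamma_j$ contributes $\Tr_L\big(a_j(\kappa_d(\gamma_j)+\kappa_d(\gamma_j+1))\big)$ to the sum in Proposition \ref{Ptrace}.
This is $0$ for $d=3$, and it is $\Tr_L(a_j\sqrt{\alpha_j+1})=0$ for $d=7$.
The result follows from \eqref{Esmall}.
\end{proof}

\subsection{Relations in the Tate module}

Let $X$ act on $T$ as $\Phi-1$, and write $\omega_s=(1+X)^s-1$.
Choose lifts $t_i,t_i'\in T$ of $D_{\gamma_i}$ and $D_{\beta_i}$.
By Lemma \ref{Lredei}(i) and Nakayama's lemma, they generate $T$ over $\ZZ_2[X]$.
The factor $4$ in the next lemma is the reason for the symmetry \eqref{Einert}.

\begin{lemma}\label{Lrelations}
There are $k\times k$ matrices $A,A',U,W$ over $\ZZ_2[X]$ such that
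\begin{align*}
\omega_Nt_i&=4\sum_jA_{ij}t_j+2\sum_jU_{ij}t_j',\\
\omega_{n_i}t_i'&=2\sum_jW_{ij}t_j+2\sum_jA'_{ij}t_j',
\end{align*}
where $U\equiv\overline U\bmod2$ and $(WU)_{ij}\equiv R_{ij}\bmod(2,X^{p_i})$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{Lredei}(ii) to $\beta=\gamma_i$ and $m=N$.
Since $B\subset\FF_{2^N}$, we may take $\Gamma$ to be any singleton $\{\gamma\}$.

If $\gamma\neq\gamma_i$ lies in a large orbit, then $\gamma+\gamma_i\in\FF_{2^L}$ by \eqref{Einert}.
So $a_\gamma/(\gamma+\gamma_i)$ lies in $\FF_{2^L}$, and $\lambda_\gamma=0$.

If $\gamma=\beta_j^{2^s}$, we first take the trace from $\FF_{2^N}$ to $\FF_{2^L}$.
The identity
$$\frac1{\gamma_i+\gamma}+\frac1{\gamma_i+1+\gamma}=\frac1{\alpha_i+\zeta_j^{2^s}}$$
shows that $\lambda_\gamma$ is the coefficient of $(1+X)^s$ in the definition of $\overline U_{ij}$.

If $\gamma=\gamma_i$, the two preceding calculations give
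\begin{equation}\label{Ediagonal}
\lambda_{\gamma_i}=\Tr_L\big(\gamma_i^d+(\gamma_i+1)^d\big)+\sum_j\Tr_LF_j(\alpha_i).
\end{equation}
The argument of the first trace is $\alpha_i+1$ for $d=3$, and $\alpha_i^3+\alpha_i+1$ for $d=7$.
By Lemma \ref{Lalpha}, $\lambda_{\gamma_i}=1+1=0$.
Therefore $\frac12\omega_Nt_i\equiv\sum_j\overline U_{ij}t_j'\bmod2T$.
Expressing an element of $2T$ in terms of the generators gives the first relation.

Since $\omega_{n_i}t_i'\in2T$, there is a relation of the second form.
Apply Lemma \ref{Lredei}(ii) to $\beta=\beta_i$ and $m=n_i$, with $\Gamma$ the orbit of $\gamma_j^{2^s}$ under $\Phi^{n_i}$.
It shows that the coefficient of $(1+X)^s$ in $W_{ij}$ modulo $(2,\omega_{n_i})=(2,X^{n_i})$ is
$$\Tr_N\Big(\frac{a_j^{2^s}}{\beta_i+\gamma_j^{2^s}}\Big)=\Tr_L\Big(\frac{a_j}{\alpha_j+\zeta_i^{2^{-s}}}\Big).$$
Thus $W_{ij}\equiv W_i(\alpha_j,a_j)\bmod(2,X^{n_i})$.
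The last assertion follows from \eqref{Eresidue} and $p_i\leq n_i$.
\end{proof}

\subsection{The determinant}

The matrix of these relations is
$$\cM=\begin{pmatrix}\omega_NI-4A&-2U\\-2W&S\end{pmatrix},\qquad S=\diag(\omega_{n_i})-2A'.$$
Define a valuation on $\QQ_2(X)$ by
$$\val\Big(\sum_j c_jX^j\Big)=\min_j\Big(j+\frac n{2k}\ord_2c_j\Big).$$
Thus $\val X=1$ and $\val4=N+\mu=e\eps$.

\begin{lemma}\label{Ldet}
One has
$$4^{-k}\det\cM=\rho\big(X^e/4^{k/c}\big)+X^{(N+\mu)j_*+\eps}/4^{j_*}+E(X),$$
where $E\in\QQ_2[X]$ and $\val E\geq2\eps$.
\end{lemma}

\begin{proof}
Let $D=\diag(X^{n_i})$.
We have $S\equiv D\bmod2$, while $\val2>N/2$ and $n_i\leq2M=o(N)$.
Hence $\val(X^{-r}\det S-1)\geq1$, and the entries of $S^{-1}-D^{-1}$ have non-negative valuation.
The entries of $U^{-1}$ also have non-negative valuation, since $\det U\equiv1\bmod(2,X)$.
Taking the Schur complement and conjugating by $U$ gives
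$$\det\cM=\det S\cdot\det\big(\omega_NI-4U^{-1}AU-4S^{-1}WU\big)
=4^k\det S\cdot\det(ZI-G-H),$$
where $Z=X^N/4$, $G=D^{-1}R$, and
$$H=U^{-1}AU+(S^{-1}-D^{-1})WU+D^{-1}(WU-R)-\tfrac14(\omega_N-X^N)I.$$

Put $v_{ij}=h_i-h_j-\mu$.
Then $\val Z=v_{ii}$, and $\val G_{ij}\geq v_{ij}$ by the definitions of $R$ and $n_i$.
We claim that $\val H_{ij}\geq v_{ij}+2\eps$.
For the first two terms of $H$, this holds because $v_{ij}+2\eps\leq0$ by Proposition \ref{Pseq}(i).
For the third, Lemma \ref{Lrelations} gives valuation at least
$$p_i-n_i\geq h_i-\mu+2\eps\geq v_{ij}+2\eps.$$
For the fourth, note that $\omega_N-X^N\equiv2X^{N/2}\bmod4$.
So its diagonal entries have valuation at least $-\mu/2\geq v_{ii}+2\eps$.
This proves the claim.

For every permutation $\sigma$ we have $\sum_iv_{i,\sigma(i)}=-r$.
Expanding the determinant therefore gives
$$4^{-k}\det\cM=X^r\det(ZI-G)+E,\qquad\val E\geq2\eps.$$
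Since $G$ is supported on the superdiagonal and the last row,
$$\det(ZI-G)=Z^k-\sum_jR_{k-1,j}\,Z^jX^{-(n_j+\dots+n_{k-1})}.$$
Substituting $n_j+\dots+n_{k-1}=(k-j)\mu+h_0-h_j$ gives the stated formula.
All its other terms are polynomials, so $E$ is one as well.
\end{proof}

The last step is an instance of Ore's method of residual polynomials \cite{Ore}.
The term indexed by $j_*$ is needed when $e$ is even.

\begin{proposition}\label{Pirred}
The polynomial $\chi_0$ is irreducible over $\QQ_2$.
\end{proposition}

\begin{proof}
Let $1+\xi$ be a root of $\chi_0$ and let $K=\QQ_2(\xi)$.
There is a non-zero $\ZZ_2$-linear map $\phi:T\to K$ with $\phi(Xt)=\xi\phi(t)$.
Its values on the generators form a non-zero vector in the kernel of $\cM(\xi)$.
Thus $\det\cM(\xi)=0$.

Normalize the valuation on $K$ by $\val2=n/(2k)=e\eps/2$.
By Lemma \ref{Ldet}, the $2$-adic Newton polygon of $\det\cM\in\ZZ_2[X]$ begins with the segment from $(0,2k)$ to $(n,0)$.
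Since $\val\xi>0$, it follows that $\val\xi=1$.
So $\eta=\xi^e/4^{k/c}$ is a unit.
Evaluating the formula of Lemma \ref{Ldet} at $\xi$ gives
$$\val\rho(\eta)=\eps.$$
In particular, the residue degree of $K$ is at least $c$.

We claim that $\eps/2$ lies in the value group of $K$.
If $e$ is odd, this holds because the group contains $\eps$ and $e\eps/2$.
If $e$ is even, then $\eta=\eta_1^2$ with $\eta_1=\xi^{e/2}/2^{k/c}\in K$.
We have $\rho(\eta_1)^2\equiv\rho(\eta)\bmod2$ and $\val2>\eps$, so $\val\rho(\eta_1)=\eps/2$.

Thus the ramification index of $K$ is at least $e$, and $[K:\QQ_2]\geq ce=n=\deg\chi_0$.
\end{proof}

\subsection{The main theorems}

\begin{proof}[Proof of Theorem \ref{Tunit}]
The functions constructed above have the required properties by Lemma \ref{Ltau} and Proposition \ref{Pirred}.
To count them, fix the $\beta_i$ and $b_i$.
There are at least $2^{L-k-4}$ choices for each $\alpha_j$.
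By \eqref{Ebudget}, there are then at least $2^{0.01N-2k-1}$ choices for each $a_j$.
By Lemma \ref{Lalpha}(ii), the function $f$ determines each pair $(\alpha_j,a_j)$ up to conjugation.
So at most $L^k$ choices give the same $f$.
Since $kN=(1+o(1))n$ and $k=o(N)$, we obtain at least $2^{(0.51-o(1))n}$ functions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
Take $d=3$ if $g\equiv1$ or $2\bmod4$, and $d=7$ otherwise.
Then $n=g-(d-1)/2$ is $0$ or $1\bmod4$.
The curves of Theorem \ref{Tunit} have genus $g$, and their Jacobians are absolutely simple by Proposition \ref{Pcriterion}.

An isomorphism between two of these curves induces one of the six automorphisms of $\mathbb P^1$ over $\FF_2$.
The difference of two distinct functions \eqref{Ecurve} with the same $d$ has a simple pole, so they define different covers of $\mathbb P^1$.
Hence each isomorphism class arises from at most six functions.
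This gives at least $2^{g/2}$ classes for large $g$.
The last assertion follows by base change.
\end{proof}

\begin{remark}
The Jacobians constructed here have $2$-rank $g-1$ or $g-3$.
The construction does not work with a simple pole at infinity.
For $d=1$, the first term of \eqref{Ediagonal} vanishes.
The conditions $\lambda_{\gamma_i}=0$ would then force every row of $\overline U$ to have sum zero modulo $X$, and $\overline U$ would not be invertible.
\end{remark}

\end{document}
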